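\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Uc{\mathcal{U}}
\def\Bf{\mathfrak{B}}
\def\Om{\Omega}
\def\om{\omega}
\def\1{\mathbf{1}}
\def\x{\times}
\def\qs{\Pc\mbox{-q.s.}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cone}{cone}

\title{A short proof of the quasi-sure super-replication duality
with proportional transaction cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

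\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the super-replication theorem of Bouchard, Deng and
Tan for discrete time markets with proportional transaction cost, model
uncertainty and statically traded options. The key step is to run a backward
recursion on finite grids of price vectors. A point of the resulting cone gives
a strictly consistent price system by an explicit formula, and a point of its
dual gives a super-hedging strategy. The proof relies only on separation in
finite dimension and on textbook measure theory.
\end{abstract}

\section{Introduction}

In a discrete time market with proportional transaction cost and one reference
probability, the super-hedging price of a claim is the supremum of its values
under consistent price systems. The usual proof separates the claim from a
closed cone of hedgeable positions in $L^1$, see \cite{KRS,KS,Sch}. This
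argument is lost when the reference probability is replaced by a non-dominated
family $\Pc$. Bouchard and Nutz \cite{BN15} developed the frictionless theory
for such families. With frictions, quasi-sure fundamental theorems were obtained
in \cite{BZ,BN16}, and pointwise super-hedging dualities in \cite{Bur,DS}.

The quasi-sure duality with frictions is due to Bouchard, Deng and Tan
\cite[Theorem 3.1]{BDT}. They randomize the prices inside the bid-ask spread,
which produces a frictionless market on a larger space. They transfer the
no-arbitrage condition to this market by means of \cite{BN16}, and combine a
minimax argument with the one period duality of \cite{BN15} in a dynamic
programming scheme. Optimal strategies come from the closure theorem of
\cite{BN15}, and the options are added by induction. Bayraktar and Burzoni
\cite{BB} later weakened the assumptions and allowed for portfolio constraints.
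Their proof also goes through a randomized market, and it builds on \cite{BZ}
and on the frictionless duality of \cite{BZh}.

Another line of work describes consistent price systems by a backward recursion
on random convex sets. In the dominated case, this is the martingale selection
method of Rokhlin \cite{Rok}, see also \cite{Ras08}. In particular,
\cite[Section 3.2]{Rok} already treats the value of the claim as an additional
coordinate, and obtains arbitrage strategies by separation. Related recursions
compute super-hedging portfolios on finite trees \cite{LR,RZ}. Under model
uncertainty, the method was used to prove fundamental theorems by Bayraktar and
Zhang \cite{BZ} and, in a pointwise setting, by Burzoni and \v{S}iki\'c
\cite{BS}. Its main cost in the quasi-sure setting is measurability. One has to
control quasi-sure supports of random sets, and then to select one period price
systems, which are encoded in \cite{BZ,BN16} as vectors of measures with jointly
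measurable densities.

We use Rokhlin's recursion. Our contribution is to run it on {\sl finite} sets
of rational price vectors, which removes these difficulties. On a finite grid,
one only asks whether a given point is acceptable tomorrow with positive
probability under some model. One model is chosen for each point, the chosen
models are averaged, and the price system is then given by a formula, with no
integrability issue. Nothing is lost as the grid grows, because strictly
consistent prices range over open sets. On the hedging side, the grids together
are countable, so that their exceptional sets form one polar set, and a
separation in finite dimension gives the trade at each date. The strategy is
built from the optimal initial capital itself, so no closure theorem is needed.
A last separation takes care of all the options at once.

This proves the whole of \cite[Theorem 3.1]{BDT}, without using any earlier
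fundamental theorem or super-hedging theorem, with or without frictions. Two of
the assumptions of \cite{BDT} on the solvency cones are not needed, as was
already known from \cite{BB}.

Section \ref{sec:grid} presents the market and the recursion, and derives price
systems and strategies from it. Section \ref{sec:duality} states and proves the
duality.

\vspace{2mm}

\noindent{\bf Notations.} For a Polish space $E$, we write $\Bc(E)$ for the
Borel $\sigma$-field, $\Uc(E)$ for its universal completion, and $\Bf(E)$ for
the Polish space of Borel probability measures, which are tacitly extended to
$\Uc(E)$. Expectations obey the rule $\infty-\infty=-\infty$. A set is
$\Pc$-polar if it lies in a universally measurable set that is null for every
$\P\in\Pc$, and $\Pc$-q.s.\ means outside such a set. The relation $\Q\lll\Pc$
means that $\Q\ll\P$ for some $\P\in\Pc$. The space of $\Fc$-measurable
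$\R^d$-valued maps is $L^0(\Fc)$, and $1_d:=(0,\ldots,0,1)\in\R^d$. For
$A\subset\R^m$, we set $A^*:=\{x: x\cdot w\ge0\mbox{ for all }w\in A\}$, and
$\cone A$ is the set of finite nonnegative linear combinations of points of $A$.
Thus $\emptyset^*=\R^m$ and $\cone\emptyset=\{0\}$.

\section{A discretization approach for consistent price systems}
\label{sec:grid}

After recalling the model of \cite{BDT,BN16}, we define the recursion and prove
the two propositions on which the duality rests.

\subsection{The market and the no-arbitrage condition}

\paragraph{Tools from measure theory}
We use the following standard facts, where $E$ and $E'$ are Polish spaces.
\begin{itemize}
\item[(M1)] Borel sets are analytic, and analytic sets are universally
measurable. Countable unions, countable intersections and projections of
analytic sets are analytic. If $A\subset E\x E'$ is analytic, so are its
sections $A_x$ and the set $\{(x,\mu)\in E\x\Bf(E'):\mu[A_x]>0\}$. See
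\cite[Sections 7.6--7.7, in particular Proposition 7.48]{BeSh}.

\item[(M2)] Let $A\subset E\x E'$ be analytic, or belong to
$\Uc(E)\otimes\Bc(E')$. Then its projection on $E$ belongs to $\Uc(E)$, and
there is a universally measurable map $f$ on this projection such that
$(x,f(x))\in A$. See \cite[Proposition 7.49]{BeSh} for the first case and
\cite[Theorems III.22 and III.23]{CV} for the second.

\item[(M3)] The integral of a nonnegative universally measurable function
against a universally measurable kernel is universally measurable, and Fubini's
theorem holds for products of such kernels. Under a given probability, a
universally measurable real function is a.s.\ equal to a Borel one. See
\cite[Propositions 7.45, 7.46 and Lemma 7.27]{BeSh}.
\end{itemize}

\paragraph{The model}
Fix a horizon $T$ and a Polish space $\Om_1$. Set $\Om_t:=\Om_1^t$, where
$\Om_0$ is a single point, and $\Om:=\Om_T$. Maps on $\Om_t$ are also regarded
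as maps on $\Om$. The filtrations $\F^0$ and $\F$ are given by
$\Fc^0_t:=\Bc(\Om_t)$ and $\Fc_t:=\Uc(\Om_t)$. For $t<T$ and $\om\in\Om_t$, let
$\Pc_t(\om)\subset\Bf(\Om_1)$ be nonempty and convex, and suppose that
$\{(\om,\mu):\mu\in\Pc_t(\om)\}$ is analytic. The family of models is
$$
\Pc:=\big\{\P_0\otimes\cdots\otimes\P_{T-1}:\ \mbox{each $\P_t$ is a
universally measurable selector of $\Pc_t$}\big\}.
$$
It is nonempty by (M2).

There are $d\ge2$ assets. For $t\le T$ and $\om\in\Om_t$, the solvent positions
form a closed convex cone $K_t(\om)$ with $\R^d_+\subset K_t(\om)\subset\R^d$.
We suppose that $\{K_t\cap O\ne\emptyset\}\in\Fc^0_t$ for all open sets $O$. Our
only further requirement is efficient friction.

\begin{Assumption}\label{ass:ef}
All the cones $K_t^*(\om)$ have nonempty interior.
\end{Assumption}

It follows that
\begin{equation}\label{eq:cones}
\Int K_t^*\subset(0,\infty)^d,\qquad (\Int K_t^*)^*=K_t,\qquad
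K_t\cap(-K_t)=\{0\}.
\end{equation}
Moreover, $K_t$ and $\Int K^*_t$ have Borel graphs. Indeed, there are Borel maps
$(k_j)_{j\ge1}$ whose values are dense in $K_t$ at every $\om$
\cite[Theorem 14.5]{RW}. Then $x\in K_t$ if and only if $\inf_j|x-k_j|=0$, and
$z\in\Int K_t^*$ if and only if there is an integer $m\ge1$ such that
$z\cdot k_j\ge|k_j|/m$ for all $j$.

\begin{Definition}
{\rm (i)} The set $\Ac$ of admissible strategies consists of the $\F$-adapted
processes $(\eta_t)_{t\le T}$ with $\eta_t\in-K_t$ $\qs$ for every $t$.

\noindent{\rm (ii)} The set $\Sc_0$ of normalized strictly consistent price
systems consists of the pairs $(\Q,Z)$ in which $\Q\in\Bf(\Om)$, $\Q\lll\Pc$,
and $Z$ is an $\F^0$-adapted $\Q$-martingale with $Z^d\equiv1$ and
$Z_t\in\Int K_t^*$ $\Q$-a.s.\ for every $t$.

\noindent{\rm (iii)} The condition $\mathrm{NA}_2(\Pc)$ of \cite{BN16,Ras09}
requires that, for $t<T$, any $x\in L^0(\Fc_t)$ that lies in $K_{t+1}$ $\qs$
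also lies in $K_t$ $\qs$
\end{Definition}

The no-arbitrage condition will be used only through the next lemma.

\begin{Lemma}\label{lem:NA}
Let $\mathrm{NA}_2(\Pc)$ hold. If $\eta\in\Ac$ and
$\sum_{t=0}^T\eta_t\in K_T$ $\qs$, then $\eta=0$ $\qs$
\end{Lemma}

\begin{proof}
Set $H_t:=\sum_{s\le t}\eta_s$ and $H_{-1}:=0$. All relations below hold $\qs$
If $t\ge1$ and $H_t\in K_t$, then $H_{t-1}=H_t-\eta_t\in K_t$, and so
$H_{t-1}\in K_{t-1}$. Hence $H_t\in K_t$ for all $t$. Going forward in time,
$H_{t-1}=0$ implies $H_t=\eta_t\in K_t\cap(-K_t)=\{0\}$.
\end{proof}

\subsection{The recursion on finite grids}

For the rest of this section, fix Borel maps $\chi:\Om\to\R^d$ and
$\varphi:\Om\to\R_+$. The first is the claim to be hedged. The second will serve
to make all payoffs integrable, through the class
$$
\Sc^\varphi:=\big\{(\Q,Z)\in\Sc_0:\ Z\mbox{ and }\varphi\mbox{ are
$\Q$-essentially bounded}\big\}.
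$$

We write points of $\R^{d+1}$ as $q=(z,v)$, where $z\in\R^d$ is a vector of
asset prices and $v\in\R$ is a value for the claim. Let $D$ be the set of points
of $(0,\infty)^d\x\R$ with rational coordinates, and let $(D_n)_{n\ge1}$ be
nonempty finite sets that increase to $D$. Set
$$
U_t:=\Int K_t^*\x\R,\qquad\mbox{so that}\qquad U_t^*=K_t\x\{0\}.
$$
For each $n$, we start from
$$
R^n_T(\om):=\{(z,v)\in D_n:\ v\le\chi(\om)\cdot z\}\ \mbox{ if }
\varphi(\om)\le n,\qquad R^n_T(\om):=\emptyset\ \mbox{ otherwise},
$$
and define backward in time, for $\om\in\Om_t$,
\begin{align}
C^n_t(\om)&:=U_t(\om)\cap\cone R^n_t(\om), && t\le T,\label{eq:C}\\
R^n_t(\om)&:=\big\{q\in D_n:\ \mu[q\in C^n_{t+1}(\om,\cdot)]>0
\mbox{ for some }\mu\in\Pc_t(\om)\big\}, && t<T.\label{eq:R}
\end{align}
In words, $R^n_t$ lists the grid points that can occur tomorrow, and $C^n_t$
keeps those of their combinations that are strictly consistent today. The
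following lemma shows in particular that \eqref{eq:R} makes sense. Its
projection argument is the usual one, see \cite{BZ,BN16}.

\begin{Lemma}\label{lem:analytic}
For all $n$, $t\le T$ and $q\in D_n$, the subsets $\{q\in R^n_t\}$ and
$\{q\in C^n_t\}$ of $\Om_t$ are analytic. For $t<T$, so is
$$
\Gamma^{n,q}_t:=\big\{(\om,\mu):\ \mu\in\Pc_t(\om),\
\mu[q\in C^n_{t+1}(\om,\cdot)]>0\big\}.
$$
\end{Lemma}

\begin{proof}
The sets $\{q\in R^n_T\}$ are Borel. If the sets $\{q\in R^n_t\}$, $q\in D_n$,
are analytic, then so are the sets
$$
\{q\in C^n_t\}=\{q\in U_t\}\cap\bigcup_{F\subset D_n:\ q\in\cone F}\
\bigcap_{q'\in F}\{q'\in R^n_t\}.
$$
When $t\ge1$, (M1) then shows that $\Gamma^{n,q}_{t-1}$ and its projection
$\{q\in R^n_{t-1}\}$ are analytic. We conclude by backward induction.
\end{proof}

Again by backward induction, $R^n_t$ and $C^n_t$ increase with $n$. We set
\begin{equation}\label{eq:limit}
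R_t:=\bigcup_nR^n_t,\qquad C_t:=\bigcup_nC^n_t=U_t\cap\cone R_t.
\end{equation}
The last equality holds because a point of $\cone R_t$ involves only finitely
many points of $R_t$. Since $\varphi$ is finite,
$R_T=\{(z,v)\in D:v\le\chi\cdot z\}$.

\subsection{Construction of price systems and of hedging strategies}

We first show that every point of $C_0$ gives a price system.

\begin{Proposition}\label{prop:price}
For each $(z,v)\in C_0$, there is $(\Q,Z)\in\Sc^\varphi$ such that
$v\le z^d\,\E^\Q[\chi\cdot Z_T]$.
\end{Proposition}

\begin{proof}
By scaling, we may assume that $z^d=1$. Fix $n$ such that $(z,v)\in C^n_0$.

\vspace{1mm}

\noindent(i) {\sl The model.} Let $t<T$. For $q\in D_n$, apply (M2) to
$\Gamma^{n,q}_t$, and extend the resulting map by an arbitrary universally
measurable selector of $\Pc_t$. This gives a selector $\P^q_t$ of $\Pc_t$ with
$(\om,\P^q_t(\om))\in\Gamma^{n,q}_t$ whenever $q\in R^n_t(\om)$. By convexity,
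the finite average $\P_t:=|D_n|^{-1}\sum_{q\in D_n}\P^q_t$ is again a selector
of $\Pc_t$, and
$$
p^q_t(\om):=\P_t(\om)[q\in C^n_{t+1}(\om,\cdot)]>0
\quad\mbox{for all }q\in R^n_t(\om).
$$
Each $p^q_t$ is $\Fc_t$-measurable by (M3). Set
$\P:=\P_0\otimes\cdots\otimes\P_{T-1}\in\Pc$.

\vspace{1mm}

\noindent(ii) {\sl The martingale.} We construct an $\F$-adapted process $M$
with $M_t\in C^n_t\cup\{0\}$, starting from $M_0:=(z,v)$. Given $M_t$, use
\eqref{eq:C} and (M2) to write $M_t=\sum_{q\in R^n_t}\alpha^q_t\,q$ with
$\Fc_t$-measurable coefficients $\alpha^q_t\ge0$, and set
\begin{equation}\label{eq:M}
M_{t+1}:=\sum_{q\in R^n_t}\alpha^q_t\,
\frac{\1_{\{q\in C^n_{t+1}\}}}{p^q_t}\;q.
\end{equation}
This is a nonnegative combination of points of $C^n_{t+1}$, so it lies in the
convex cone $C^n_{t+1}\cup\{0\}$. By the definition of $p^q_t$, the mean of
$M_{t+1}(\om,\cdot)$ under $\P_t(\om)$ is $M_t(\om)$.

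Write $M=(Y,V)$, with $Y$ valued in $\R^d$. As $M_t\in\cone D_n$, we have
\begin{equation}\label{eq:bound}
|M_t|\le L\,Y^d_t,\qquad\mbox{where }L:=\max_{q\in D_n}|q|/q^d.
\end{equation}
Fubini's theorem, applied to $Y^d\ge0$, gives $\E^\P[Y^d_t]=1$. Hence $M$ is
integrable, and it is a $\P$-martingale. Since $M_T\in\cone R^n_T$, we also have
\begin{equation}\label{eq:terminal}
V_T\le\chi\cdot Y_T,\qquad\mbox{and}\qquad
\varphi\le n\ \mbox{ on }\{M_T\ne0\}.
\end{equation}

\noindent(iii) {\sl Normalization.} Modify $M$ on $\P$-null sets so that it
becomes $\F^0$-adapted. Define $d\Q:=Y^d_T\,d\P$, and set $Z_t:=Y_t/Y^d_t$ on
$\{Y^d_t>0\}$ and $Z_t:=1_d$ elsewhere. Since $\Q[Y^d_t>0]=1$, we have
$Z_t\in\Int K_t^*$, $|Z_t|\le L$ and $\varphi\le n$, $\Q$-a.s. By
\eqref{eq:bound}, $Y^dZ=Y$ $\P$-a.s., so that $Z$ is a $\Q$-martingale by Bayes'
rule. Thus $(\Q,Z)\in\Sc^\varphi$, and \eqref{eq:terminal} yields
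$\E^\Q[\chi\cdot Z_T]=\E^\P[\chi\cdot Y_T]\ge\E^\P[V_T]=v$.
\end{proof}

We next show that every point of $C_t^*$ gives a hedge. The vector $(x,-a)$
below stands for a portfolio $x$ together with a short position in $a$ units of
the claim.

\begin{Proposition}\label{prop:hedge}
Let $\mathrm{NA}_2(\Pc)$ hold. Let $t\le T$, $a\in\{0,1\}$ and
$x\in L^0(\Fc_t)$ be such that $(x,-a)\in C_t^*$ $\qs$ Then there is
$\eta\in\Ac$, with $\eta_s=0$ for $s<t$, such that
\begin{equation}\label{eq:hedge}
x+\sum_{s=0}^T\eta_s-a\chi\in K_T\quad\qs
\end{equation}
\end{Proposition}

\begin{proof}
We argue by backward induction. Fix $t$ and, if $t<T$, assume that the statement
holds at $t+1$ for both values of $a$.

\vspace{1mm}

\noindent(i) {\sl We claim that, for any $a\in\{0,1\}$ and $x\in L^0(\Fc_t)$
with $(x,-a)\in R_t^*$ $\qs$, one can achieve \eqref{eq:hedge} with $\eta_s=0$
for all $s\le t$.}

If $t=T$, then $x\cdot z\ge av$ for all $(z,v)\in D$ with $v\le\chi\cdot z$.
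Letting $v\uparrow\chi\cdot z$ gives $(x-a\chi)\cdot z\ge0$ for all rational
$z\in(0,\infty)^d$. Hence $x-a\chi\in\R^d_+\subset K_T$ $\qs$

Let $t<T$. By \eqref{eq:R} and Fubini's theorem, the set
$\{q\notin R^n_t\}\cap\{q\in C^n_{t+1}\}$ is polar for each $n$ and
$q\in D_n$. There are countably many such sets, so
$$
D\cap C_{t+1}\subset R_t\quad\qs
$$
Moreover, $D\cap C_{t+1}$ is dense in $C_{t+1}$. Indeed, a point of $C_{t+1}$ is
a positive combination of points of $R_{t+1}\subset D$, and it stays in the open
set $U_{t+1}$ when its coefficients are replaced by close positive rationals.
Therefore $R_t^*\subset C_{t+1}^*$ $\qs$, and the claim follows from the
induction hypothesis.

\vspace{1mm}

\noindent(ii) Now let $X:=(x,-a)\in C_t^*$ $\qs$ We look for
$(k,\lambda)\in\R^d\x\R$ such that
\begin{equation}\label{eq:sep}
(k,\lambda)\ne0,\qquad k\in K_t,\qquad\lambda\ge0,\qquad
\lambda X-(k,0)\in R_t^*.
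\end{equation}
Fix $\om$ at which $X\in C_t^*$. The nonempty convex set
$$
\big\{(u-w,r):\ u\in U_t,\ w\in\cone R_t,\ r>X\cdot w\big\}
\subset\R^{d+1}\x\R
$$
does not contain the origin, because $u=w$ implies $w\in C_t$ and hence
$X\cdot w\ge0$. By separation, there is $(\kappa,\lambda)\ne0$ such that
$\kappa\cdot(u-w)+\lambda r\ge0$ for all these $u,w,r$. Letting $r\to\infty$
gives $\lambda\ge0$, and letting $r\downarrow X\cdot w$ gives
$$
\kappa\cdot u+(\lambda X-\kappa)\cdot w\ge0
\qquad\mbox{for all }u\in U_t,\ w\in\cone R_t.
$$
With $w=0$, we find that $\kappa=(k,0)$ for some $k\in K_t$. With $u\to0$, we
find that $\lambda X-\kappa\in R_t^*$. This is \eqref{eq:sep}.

The set of all $(\om,k,\lambda)$ satisfying \eqref{eq:sep} belongs to
$\Fc_t\otimes\Bc(\R^{d+1})$. Indeed, the last condition says that, for each of
the countably many $q\in D$, either $q\notin R_t(\om)$ or
$(\lambda X(\om)-(k,0))\cdot q\ge0$, and $\{q\in R_t\}\in\Fc_t$ by Lemma
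\ref{lem:analytic}. By (M2), there is thus an $\Fc_t$-measurable pair
$(k,\lambda)$ that satisfies \eqref{eq:sep} $\qs$

\vspace{1mm}

\noindent(iii) We check that $\lambda>0$ $\qs$ Set
$x':=-k\1_{\{\lambda=0\}}$. By \eqref{eq:sep}, $(x',0)\in R_t^*$ $\qs$, so (i)
provides $\eta'\in\Ac$ with $x'+\sum_{s>t}\eta'_s\in K_T$ $\qs$ But $x'\in-K_t$
is itself an admissible trade at time $t$. Lemma \ref{lem:NA} then gives $x'=0$
$\qs$ As $(k,\lambda)\ne0$, the set $\{\lambda=0\}$ is polar.

We can now take $\eta_t:=-\lambda^{-1}k\1_{\{\lambda>0\}}$. By \eqref{eq:sep},
$\eta_t\in-K_t$ and $(x+\eta_t,-a)\in R_t^*$ $\qs$ The trades after time $t$ are
obtained by applying (i) to $x+\eta_t$.
\end{proof}

\section{The robust pricing-hedging duality}\label{sec:duality}

Let $\xi:\Om\to\R^d$ be the payoff to be super-replicated. In addition to trading
dynamically, the agent may hold $e\ge0$ options with payoffs
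$\zeta_1,\ldots,\zeta_e:\Om\to\R^d$. At time $0$, the option $\zeta_i$ is bought
at the price $c_i\ge0$ and sold at the price $-c_i$. The super-hedging price is
$$
\pi_e(\xi):=\inf\Big\{y+\sum_{i=1}^ec_i|\ell_i|:\
y1_d+\sum_{i=1}^e\ell_i\zeta_i+\sum_{t=0}^T\eta_t-\xi\in K_T\ \qs\Big\},
$$
where $(y,\ell,\eta)$ ranges over $\R\x\R^e\x\Ac$ and $\inf\emptyset=+\infty$.
The price systems that agree with the option quotes form the set
$$
\Sc_e:=\big\{(\Q,Z)\in\Sc_0:\ -c_i\le\E^\Q[\zeta_i\cdot Z_T]\le c_i
\mbox{ for }i=1,\ldots,e\big\}.
$$

\begin{Theorem}\label{thm:main}
Suppose that $\xi,\zeta_1,\ldots,\zeta_e$ are Borel and that
$\mathrm{NA}_2(\Pc)$ holds. If $e\ge1$, suppose also that, for every
$(\ell,\eta)\in\R^e\x\Ac$,
\begin{equation}\label{eq:NAopt}
\sum_{i=1}^e\big(\ell_i\zeta_i-c_i|\ell_i|1_d\big)+\sum_{t=0}^T\eta_t\in K_T
\ \ \qs\quad\Longrightarrow\quad\ell=0.
\end{equation}
Then $\Sc_e\ne\emptyset$ and
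\begin{equation}\label{eq:duality}
\pi_e(\xi)=\sup_{(\Q,Z)\in\Sc_e}\E^\Q[\xi\cdot Z_T]\ \in(-\infty,+\infty].
\end{equation}
When this value is finite, some $(\hat\ell,\hat\eta)\in\R^e\x\Ac$ satisfies
\begin{equation}\label{eq:optimal}
\pi_e(\xi)1_d+\sum_{i=1}^e\big(\hat\ell_i\zeta_i-c_i|\hat\ell_i|1_d\big)
+\sum_{t=0}^T\hat\eta_t-\xi\in K_T\quad\qs
\end{equation}
\end{Theorem}

This is \cite[Theorem 3.1]{BDT}, where the finiteness needed to give a meaning
to \eqref{eq:optimal} is left implicit. Throughout the proof, we work under the
assumptions of the theorem and take
$$
\varphi:=|\xi|+\sum_{i=1}^e|\zeta_i|,\qquad
p:=\sup_{(\Q,Z)\in\Sc_e\cap\Sc^\varphi}\E^\Q[\xi\cdot Z_T],
$$
with $\sup\emptyset=-\infty$.

\subsection{Proof of Theorem \ref{thm:main}: case $e=0$}

We begin with the classical weak duality, stated for any number of options.

\begin{Lemma}\label{lem:weak}
For every $e\ge0$, one has
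$p\le\sup_{(\Q,Z)\in\Sc_e}\E^\Q[\xi\cdot Z_T]\le\pi_e(\xi)$.
\end{Lemma}

\begin{proof}
The first inequality is trivial. Let $(\Q,Z)\in\Sc_e$, let $(y,\ell,\eta)$ be as
in the definition of $\pi_e(\xi)$, and set $H_t:=\sum_{s\le t}\eta_s$. Then
\begin{equation}\label{eq:weak}
\xi\cdot Z_T\le y+\sum_{i=1}^e\ell_i\,\zeta_i\cdot Z_T+H_T\cdot Z_T
\quad\Q\mbox{-a.s.}
\end{equation}
Each $\zeta_i\cdot Z_T$ is integrable. We may assume that $(\xi\cdot Z_T)^-$ is
integrable, since $\E^\Q[\xi\cdot Z_T]=-\infty$ otherwise. Then
$(H_T\cdot Z_T)^-$ is integrable too.

Suppose that $(H_t\cdot Z_t)^-$ is integrable for some $t\ge1$. As
$\eta_t\cdot Z_t\le0$, we have $H_t\cdot Z_t\le H_{t-1}\cdot Z_t$. Taking
conditional expectations on each set $\{|H_{t-1}|\le m\}$, $m\ge1$, gives
$$
\E^\Q[H_t\cdot Z_t\,|\,\Fc_{t-1}]\le H_{t-1}\cdot Z_{t-1}.
$$
In particular, $(H_{t-1}\cdot Z_{t-1})^-$ is integrable. By induction,
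$\E^\Q[H_T\cdot Z_T]\le\eta_0\cdot Z_0\le0$, and \eqref{eq:weak} yields
$\E^\Q[\xi\cdot Z_T]\le y+\sum_ic_i|\ell_i|$.
\end{proof}

The converse is obtained by putting together the two propositions of Section
\ref{sec:grid}.

\begin{Lemma}\label{lem:strong}
Let $\chi:\Om\to\R^d$ be Borel and $y\in\R$. If $\E^\Q[\chi\cdot Z_T]\le y$ for
all $(\Q,Z)\in\Sc^\varphi$, then there is $\eta\in\Ac$ such that
$y1_d+\sum_{t=0}^T\eta_t-\chi\in K_T$ $\qs$ Moreover,
$\Sc^\varphi\ne\emptyset$.
\end{Lemma}

\begin{proof}
Run the recursion with $\chi$ and $\varphi$. By Proposition \ref{prop:price},
every $(z,v)\in C_0$ satisfies $v\le yz^d$. This means that
$(y1_d,-1)\in C_0^*$, and Proposition \ref{prop:hedge} provides $\eta$.

If $\Sc^\varphi$ were empty, this would apply to $\chi=0$ and $y=-1$, and give
$\sum_t\eta_t\in1_d+K_T\subset K_T$ $\qs$ Then $\eta=0$ by Lemma \ref{lem:NA},
so $-1_d\in K_T$ $\qs$, which contradicts \eqref{eq:cones}.
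\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main} (case $e=0$).}
The set $\Sc^\varphi$ is nonempty and $\xi\cdot Z_T$ is essentially bounded
under each of its elements, so $p>-\infty$. If $p=+\infty$, Lemma \ref{lem:weak}
concludes. Otherwise, Lemma \ref{lem:strong} with $\chi=\xi$ and $y=p$ gives a
super-hedge of cost $p$. Together with Lemma \ref{lem:weak}, this proves
\eqref{eq:duality} and \eqref{eq:optimal}. \qed

\subsection{Proof of Theorem \ref{thm:main}: case $e\ge1$}

As in \cite[Theorem 5.1]{BN15} and \cite{BDT}, we separate in the space of
option prices, but we do so for all the options at once. Consider
$$
G:=\Big\{\big(\E^\Q[\zeta_1\cdot Z_T],\ldots,\E^\Q[\zeta_e\cdot Z_T],
\E^\Q[\xi\cdot Z_T]\big):\ (\Q,Z)\in\Sc^\varphi\Big\}\subset\R^{e+1}.
$$
This set is nonempty by Lemma \ref{lem:strong}. Its convexity follows from the
standard way of mixing price systems, see e.g.\ \cite[Lemma 4.4]{BS}.

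\begin{Lemma}\label{lem:convex}
The set $G$ is convex.
\end{Lemma}

\begin{proof}
For $j=1,2$, let $(\Q^j,Z^j)\in\Sc^\varphi$, with
$\Q^j\ll\P^j=\P^j_0\otimes\cdots\otimes\P^j_{T-1}\in\Pc$, and let $\beta_j>0$
with $\beta_1+\beta_2=1$. The product $\P$ of the kernels
$\frac12(\P^1_t+\P^2_t)$ belongs to $\Pc$ and satisfies $\P\ge2^{-T}\P^j$. Hence
$\Q:=\beta_1\Q^1+\beta_2\Q^2\lll\Pc$, and $\varphi$ is $\Q$-essentially bounded.

Let $\rho^j_t\ge0$ be densities of $\beta_j\Q^j$ with respect to $\Q$ on
$\Fc^0_t$, chosen so that $\rho^1_t+\rho^2_t\equiv1$, and set
$Z_t:=\rho^1_tZ^1_t+\rho^2_tZ^2_t$. On $\{\rho^j_t>0\}$, and up to a $\Q$-null
set, $Z^j_t$ is bounded and lies in the convex set $\Int K^*_t$. Hence $Z_t$ has
these two properties $\Q$-a.s., and $Z^d\equiv1$. For every $\Q$-essentially
bounded $f\in L^0(\Fc^0_t)$,
$$
\E^\Q[f\cdot Z_t]=\beta_1\E^{\Q^1}[f\cdot Z^1_t]+\beta_2\E^{\Q^2}[f\cdot Z^2_t].
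$$
Comparing this identity at $t$ and at $T$ shows that $Z$ is a $\Q$-martingale,
so $(\Q,Z)\in\Sc^\varphi$. It remains to take $t=T$ and
$f=\zeta_1,\ldots,\zeta_e,\xi$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main} (case $e\ge1$).}
If $p=+\infty$, then $\Sc_e\ne\emptyset$ and Lemma \ref{lem:weak} concludes.
Assume that $p\in[-\infty,+\infty)$, and set $B:=\prod_{i=1}^e[-c_i,c_i]$. By
the definition of $p$, the nonempty convex sets $G$ and $B\x(p,\infty)$ are
disjoint. Hence there is a nonzero $(\ell,a)\in\R^e\x\R$ such that
$av-\ell\cdot u\le ar-\ell\cdot b$ for all $(u,v)\in G$, $b\in B$ and $r>p$.
Letting $r\to\infty$ shows that $a\ge0$, and minimizing over $b$ gives
\begin{equation}\label{eq:options}
\E^\Q\Big[\Big(a\xi-\sum_{i=1}^e\ell_i\zeta_i\Big)\cdot Z_T\Big]
\le ar-\sum_{i=1}^ec_i|\ell_i|
\qquad\mbox{for all }(\Q,Z)\in\Sc^\varphi,\ r>p.
\end{equation}

Suppose that $a=0$. Lemma \ref{lem:strong}, applied to
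$\chi=-\sum_i\ell_i\zeta_i$ and $y=-\sum_ic_i|\ell_i|$, gives $\eta\in\Ac$ for
which the left-hand side of \eqref{eq:NAopt} holds. Then $\ell=0$, which
contradicts $(\ell,a)\ne0$.

We may therefore rescale so that $a=1$. As $\Sc^\varphi\ne\emptyset$ and the
expectations in \eqref{eq:options} are finite, we must have $p>-\infty$. In
particular, $\Sc_e\ne\emptyset$. Let $r\downarrow p$ in \eqref{eq:options}, and
apply Lemma \ref{lem:strong} to $\chi=\xi-\sum_i\ell_i\zeta_i$ and
$y=p-\sum_ic_i|\ell_i|$. We obtain $\eta\in\Ac$ such that
$$
p1_d+\sum_{i=1}^e\big(\ell_i\zeta_i-c_i|\ell_i|1_d\big)
+\sum_{t=0}^T\eta_t-\xi\in K_T\quad\qs
$$
Thus $\pi_e(\xi)\le p$. By Lemma \ref{lem:weak}, equality holds, which proves
\eqref{eq:duality}, and the last display is \eqref{eq:optimal}. \qed

\begin{Remark}
{\rm (i)} Since $\pi_e(\xi)=p$, the supremum in \eqref{eq:duality} can be
restricted to price systems under which $Z$ and all the payoffs are bounded.

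\vspace{1mm}

\noindent{\rm (ii)} In \cite{BDT}, it is also assumed that
$K^*_t\cap\partial\R^d_+=\{0\}$ and that the transaction costs are uniformly
bounded. Neither condition was used above.

\vspace{1mm}

\noindent{\rm (iii)} One can replace $\mathrm{NA}_2(\Pc)$ by the strict
no-arbitrage condition of \cite{BB,BZ}. It requires that, for all $t$ and
$\eta\in\Ac$, the position $H_t:=\sum_{s\le t}\eta_s$ vanishes $\qs$ as soon as
it lies in $K_t$ $\qs$ Only Lemma \ref{lem:NA} has to be checked. If
$H_t\in K_t$, then $H_t=0$, so $H_{t-1}=-\eta_t\in K_t$. Applying the condition
to the strategy that skips the trade at time $t$ gives $H_{t-1}=0$, and one
iterates backward from $T$. The proof therefore also covers the setting of
\cite{BB} when there are no portfolio constraints.
\end{Remark}

\end{document}
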